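# Dissipative preparation of the exact Laughlin state in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local loss and pumping can stabilize quasi-one-dimensional approximations to fractional quantum Hall states. We show that local dissipation also prepares the exact two-dimensional Laughlin state at filling 1/3, and we prove that it does so in polynomial time. Our Lindbladian is time independent, contains no Hamiltonian term, and needs no auxiliary register. Its three channels, pair loss, pumping and density dephasing, are quasi-local in real space. For $N$ particles on the sphere and size-independent rates, every initial state converges to the Laughlin state in time $O(N^9)$. For a weak pump of rate $\gamma$, the Lindbladian gap is of exact order $\gamma/N^3$. The proof rests on an operator identity that forces quasiholes to recombine.

---

The Laughlin wavefunction describes an incompressible liquid whose excitations carry a fraction of the particle charge [1,2]. Few-particle versions have been assembled from photons and from atoms [3]. Larger samples call for a preparation method that also removes the defects accumulated along the way.

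An engineered environment can do both if the target is the only state it leaves undisturbed [4]. Frequency-selective pumping was proposed for this purpose in Ref. [5]. Its main obstacle was identified by Kurilovich *et al.* [6]: a missing particle splits into quasiholes, which cannot be refilled until they meet again. Liu [7] recently showed that pair loss and conditional pumps have a unique steady state, a Laughlin-like state of a truncated interaction on a thin cylinder. The evidence for efficiency beyond the Tao-Thouless limit was numerical. Rigorous convergence rates are known for injective matrix product states and nearly isometric tensor networks [8], and for weakly interacting gapped systems [9]. These results do not cover the Laughlin state in two dimensions.

Here we treat that state, with no truncation of the interaction and with both linear dimensions growing. We keep the pair loss of Ref. [7], replace its pump by an energy-filtered one, and add a dephasing channel that moves quasiholes. We prove that the Laughlin state is the unique steady state, that it is reached in polynomial time from any initial state, and that the gap obeys two-sided bounds. The main external input is the recently proved spectral gap of the pseudopotential Hamiltonian [10] (see also Ref. [11]). That theorem gives no information on motion among the exponentially many zero-energy quasihole states, which is the problem solved here.

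*Model.* Consider spin-polarized fermions in the lowest Landau level of a sphere with $Q=3(N-1)$ flux quanta and unit magnetic length. In a stereographic coordinate $z$, the orbitals are $|k\rangle=\binom Qk^{1/2}z^k$ for $k=0,\dots,Q$. Their annihilators are $c_k$, and $\hat n_k=c_k^\dagger c_k$. Rotating the pole $z=0$ to a point $x$ defines $c_k(x)$ and the density $\hat n(x)=c_0^\dagger(x)c_0(x)$. We write $dx$ for the uniform probability measure on the sphere.

The full Haldane pseudopotential, with coefficient one for each pair projector, is

$$H=(2Q-1)\int dx\,A^\dagger(x)A(x),\qquad A(x)=c_1(x)c_0(x).\tag{1}$$

Its $n$-particle zero modes form the space $Z_n$ of polynomials [2,12]

$$J_n\,F(z_1,\dots,z_n),\qquad J_n=\prod_{i<i'}(z_i-z_{i'})^3,\tag{2}$$

where $F$ is symmetric and has degree at most $h=3(N-n)$ in each variable. The integer $h$ counts quasiholes, and $\dim Z_n=\binom{n+h}{n}$. There are no zero modes for $n>N$, and $Z_N$ is spanned by the Laughlin state $|\Psi\rangle$. Let $P_n$ project onto $Z_n$, and let $P=\sum_nP_n$.

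Theorem 1.1 of Ref. [10] gives, for every sufficiently large integer flux, whether or not divisible by three,

$$H^2\ge H/25\quad\text{on the entire Fock space.}\tag{3}$$

Following Refs. [13,14], we define filtered operators

$$\tilde O=\int dt\,f(t)\,e^{iHt}Oe^{-iHt}.\tag{4}$$

The function $f\ge0$ is fixed, has unit integral, and has Fourier transform supported in $(-1/25,1/25)$. Equation (3) then gives

$$\tilde OP=P\tilde O=POP,\qquad\|\tilde O\|\le\|O\|.\tag{5}$$

With $\mathcal D[O](\rho)=O\rho O^\dagger-\frac12\{O^\dagger O,\rho\}$, our Lindbladian is

$$\mathcal L=(2Q-1)\!\int\! dx\,\mathcal D[A(x)]+\kappa(Q+1)\!\int\! dx\,\mathcal D[\tilde n(x)]+\gamma\!\int\!\mu(dx)\,\mathcal D[\tilde c_0^\dagger(x)].\tag{6}$$

The first two terms have size-independent rates per unit area. The pump has total rate $\gamma$, and its profile $\mu$ is any probability measure. A pump at a single point is allowed. The filtered operators have tails bounded by $Ce^{-cd^{2/3}}$ at distance $d$, uniformly in $N$ (Sec. I of the Supplemental Material).

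The Laughlin state is stationary. Pair loss annihilates it, and so does the pump, because $Z_{N+1}=\{0\}$. It is an eigenvector of the Hermitian operator $\tilde n(x)$, because $Z_N$ is one dimensional. The filter is what makes the pump compatible with the exact state. The pumps of Ref. [7] act whenever a cell of three orbitals is empty, and the exact state contains such configurations.

*Dissipative preparation.* Let $\Delta$ be the Lindbladian gap, the smallest value of $-\mathrm{Re}\,\zeta$ over nonzero eigenvalues $\zeta$ of $\mathcal L$. Throughout, $c$ and $C$ denote positive constants that may change from line to line and do not depend on $N$, $\gamma$, $\kappa$ or $\mu$.

**Theorem.** *There are constants $c$, $C$ and $N_0$ with the following property. Let $N\ge N_0$, let $\mu$ be any pump profile, and let $0<\gamma\le\min(\kappa,1/25)$. Put*

$$\lambda=c\,\min\left(\gamma N^{-3},\,\kappa N^{-7}\right).\tag{7}$$

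*Then, for every initial density operator on the Fock space,*

$$1-\langle\Psi|\rho(t)|\Psi\rangle\le\exp\left(CN^2-2\lambda t\right).\tag{8}$$

*In particular, $|\Psi\rangle\langle\Psi|$ is the unique steady state. The gap satisfies*

$$\lambda\le\Delta\le3\gamma N^{-3}.\tag{9}$$

At fixed rates, infidelity $\epsilon$ is therefore reached in time $O(N^9+N^7\ln(1/\epsilon))$. For $\gamma\le\kappa N^{-4}$, the two bounds in Eq. (9) agree up to a constant. We are not aware of an earlier polynomial bound for a quasi-local, time-independent Lindbladian with this steady state.

The evolution proceeds in two stages. First, pair loss drives the system into the zero modes, which no channel can leave. Second, the pump raises the particle number through $Z_n\to Z_{n+1}$ until it reaches $N$.

The second stage needs the dephasing. The space $Z_{N-1}$ has dimension $\binom{N+2}{3}$, but the pump acts only on the span of the $Q+1$ states $c_k|\Psi\rangle$. At $\kappa=0$, everything orthogonal to this span is dark.

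*Quasihole recombination.* Fix $1\le n<N$ and place the pump at the pole. Let $\Pi_j$ project onto the states in $Z_n$ whose orbitals $0,\dots,j-1$ are empty. These states have at least $j$ quasiholes at the pole. The pump acts at a rate of order $\gamma$ on the range of $\Pi_3$ (Sec. II). We must show that dephasing keeps this subspace populated.

The key step is an exact identity, valid for $j=0,1,2$ (Sec. III):

$$(n+h-j)\,\Pi_{j+1}-(h-j)\,\Pi_j=[U_j,Y_j]-[U_{j+1},Y_{j+1}]-[U_j',Y_j'].\tag{10}$$

The operators $Y_j$ and $Y_j'$ have norm $O(Nh)$. The operators $U_j$ and $U_j'$ are built from the projected densities $T_x=P_n\hat n(x)P_n$.

A state that is stationary under dephasing commutes with every $T_x$, so the right side of Eq. (10) has zero expectation in it. Hence

$$\langle\Pi_{j+1}\rangle=\frac{h-j}{n+h-j}\,\langle\Pi_j\rangle,\tag{11}$$

exactly as in the maximally mixed state of $Z_n$. Three steps give $\langle\Pi_3\rangle\gtrsim(h/N)^3$. No such state can keep its quasiholes apart, and we never need to show that dephasing mixes all of $Z_n$. Section IV makes this argument quantitative and proves the theorem.

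*Experimental realization.* A filtered jump can be generated by coupling the system to a lossy ancilla with a shaped pulse while $H$ acts [13]. We do not analyze a particular platform, but short pulses provably suffice.

Cut off the integral in Eq. (4) at $|t|=(\ln N)^2$. This changes $\mathcal L$, acting on density operators, by at most $\eta=C(\kappa N+\gamma)e^{-c(\ln N)^{4/3}}$ in trace norm. By Duhamel's formula, the state at time $t$ changes by at most $\eta t$. At fixed rates, take $t$ to be a sufficiently large multiple of $N^9$. The state at that time, and hence every steady state of the truncated dynamics, is then closer to $|\Psi\rangle\langle\Psi|$ than any inverse power of $N$.

*Conclusion and discussion.* Quasi-local, time-independent dissipation prepares the exact two-dimensional Laughlin state in polynomial time. The fractionalization of holes slows the preparation but does not prevent it. The factor $N^{-3}$ in the gap is the probability that the last three quasiholes meet at the pump.

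The result has limits. The filtered jumps are many-body operators, and $N_0$ is not explicit because the threshold in Eq. (3) is not. We do not expect the exponent $7$ to be optimal. We treat only fermions at filling 1/3. Finally, our gap closes with system size, and we do not decide whether the truncated model of Ref. [7] has the size-independent gap suggested by its numerics.

---

# Supplemental Material

Throughout, $N$ is sufficiently large, $\|\cdot\|$ is the operator or vector norm, and $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

## I. Locality of the jump operators

We take an infinite-product filter, as in Ref. [14]:

$$f(t)\propto\prod_{k\ge1}\left(\frac{\sin\varepsilon_kt}{\varepsilon_kt}\right)^2,\qquad\varepsilon_k=\frac{k^{-3/2}}{200}.$$

Its Fourier transform is supported in $|\omega|\le2\sum_k\varepsilon_k<0.027$. Each factor with $\varepsilon_k|t|\ge2$ is at most $1/4$, so $f(t)\le Ce^{-c|t|^{2/3}}$.

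The propagation bound follows the Lieb-Robinson method [15]. Let $b(x)$ stand for any of $c_0(x)$, $c_1(x)$ and their adjoints, and let $d(x,y)$ be the geodesic distance in magnetic lengths. The overlaps of orbitals $0$ and $1$ at points separated by an angle $\vartheta$ are at most

$$C\left[1+Q\sin^2(\vartheta/2)\right]\cos^{Q-2}(\vartheta/2)\le Ce^{-2d(x,y)}.$$

Let $G_t(x,y)$ be the maximum of $\|\{e^{iHs}b(x)e^{-iHs},b'(y)\}\|$ over $b$, $b'$ and $|s|\le t$. By Eq. (1), $[H,b(x)]$ is an integral over $x'$ of cubic monomials in the $b(x')$, weighted by these overlaps. The Leibniz rule gives

$$G_t(x,y)\le Ce^{-2d(x,y)}+C\int_0^tds\;Q\!\int dx'\,e^{-2d(x,x')}G_s(x',y).$$

The sphere has area $2\pi Q$, so $Q\int dx'\,e^{-d(x,x')}\le C$. Multiply by $e^{d(x,y)}$, maximize over $x$, and apply Grönwall's inequality. This gives $G_t\le Ce^{vt-d(x,y)}$ with $v$ independent of $N$. Splitting Eq. (4) at $|t|=d/2v$ yields

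$$\|\{\tilde c_0^\dagger(x),b(y)\}\|+\|[\tilde n(x),b(y)]\|\le Ce^{-c\,d(x,y)^{2/3}}.\tag{S1}$$

## II. Zero modes with quasiholes at the pole

### A. Polynomial description

Let $Z_n^{(j)}\subset Z_n$ be the subspace in which orbitals $0,\dots,j-1$ are empty, with projector $\Pi_j$. By Eq. (2), it consists of the polynomials $\left(\prod_iz_i^j\right)J_nF$, where $F$ is symmetric and has degree at most $h-j$ in each variable.

Up to a constant, $c_j$ extracts the coefficient of $z_1^j$. On $Z_n^{(j)}$ it produces

$$\Big(\prod_{i\ge2}z_i^{j+3}\Big)J_{n-1}\,F(0,z_2,\dots,z_n).$$

Setting $z_1=0$ in monomial symmetric polynomials gives every symmetric polynomial in $z_2,\dots,z_n$ with the same degree bound. Therefore, for $j\le h$,

$$c_j:Z_n^{(j)}\to Z_{n-1}^{(j+3)}\ \text{ is onto, with kernel }Z_n^{(j+1)}.\tag{S2}$$

We need the following quantitative version.

**Lemma 1.** *For $j=1,2,3$ and every $\phi\in Z_n$,*

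$$\|(1-\Pi_j)\phi\|^2\le C\sum_{k<j}\|c_k\phi\|^2.$$

The branching (S2), and the persistence of the gap when zeros are pinned at a pole, also appear in Ref. [16]. We give a short direct proof of the case we need. It uses the diagonal similarity transformations of Ref. [12].

### B. The gap with empty polar orbitals

In the orbital basis, $H=\sum_{s=1}^{2Q-1}A_s^\dagger A_s$, where [10,12]

$$A_s=\sum_{k<l,\;k+l=s}\alpha_s(k)\,c_lc_k,\qquad\alpha_s(k)=\frac{(l-k)\sqrt{2p_s(k)}}{\sigma_s},$$

$$p_s(k)=\binom Qk\binom Ql\Big/\binom{2Q}{s},\qquad\sigma_s^2=\frac{s(2Q-s)}{2Q-1}.$$

Let $\mathcal F^{(j)}$ be the Fock space of the orbitals $j,\dots,Q$, and let $Z^{(j)}=\bigoplus_nZ_n^{(j)}$. We first prove

$$\sum_s\|A_s\chi\|^2\ge c\,\mathrm{dist}(\chi,Z^{(j)})^2\qquad\text{for }\chi\in\mathcal F^{(j)}.\tag{S3}$$

*Reduction to a smaller sphere.* Relabel these orbitals as $0,\dots,q$, with $q=Q-j$, and let primes denote quantities at flux $q$. For a function $w$ on $[0,\infty)$, put

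$$A_s^w=\sum_{k<l,\;k+l=s}\alpha'_s(k)\,e^{\delta}c_lc_k,\qquad\delta=\tfrac12[w(k)+w(l)]-w(s/2).$$

With $S_w=\exp[\frac12\sum_kw(k)\hat n_k]$, we have

$$A_s^w=e^{-w(s/2)}S_w^{-1}A'_sS_w.\tag{S4}$$

Let $\mathbf A^w$ be the stacked map $\chi\mapsto(A_s^w\chi)_s$. By Eq. (S4), the dimension of its kernel does not depend on $w$. By Eq. (3) at flux $q$, the nonzero singular values of $\mathbf A^0$ are at least $1/5$.

Now take $\omega(t)=-\sum_{i=1}^j\ln(t+i)$, so that $\binom Q{k+j}=\binom qk\frac{Q!}{q!}e^{\omega(k)}$. On $\mathcal F^{(j)}$, the operators $A_s$ with $s\le2j$ vanish. The others are $A_{s+2j}=\theta_sA_s^\omega$, with

$$\theta_s^2=\frac{s(2Q-1)}{(s+2j)(2q-1)}\cdot\frac{4^j\binom{2q}{q}}{\binom{2Q}{Q}}\cdot\prod_{i=1}^j\frac{s+2i-1}{s+2i}\ \ge\ \frac17\left(\frac23\right)^3.$$

It therefore suffices to bound the nonzero singular values of $\mathbf A^\omega$ from below.

*Smoothing the weight.* For an integer $b\ge1$, let $\omega_b$ equal $\omega$ on $[b,\infty)$ and equal its tangent line at $b$ on $[0,b]$. This function is convex and decreasing, with

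$$|\omega_b'(t)|\le\frac3{\max(t,b)},\qquad\omega_b''(t)\le\frac3{\max(t,b)^2}.$$

Take $w=\omega_b$, so that $\delta\ge0$. Put $y=l-k$ and $m=\min(s,2q-s)$. There are two cases.

- If $y\le(s+b)/4$, then $\max(t,b)\ge(s+b)/4$ on $[k,l]$. Hence $\delta\le6y^2/(s+b)^2\le3/8$.
- If $y>(s+b)/4$, then $\delta\le\frac12[\omega_b(0)-\omega_b(s)]\le\frac32[1+\ln(s+b)]$. Hence $e^\delta\le C(s+b)^{3/2}\le Cy^6/(s+b)^{9/2}$.

Since $m\le s$, both cases give

$$0\le e^\delta-1\le\frac{Cy^2}{(s+b)^2}\left(1+\frac{y^2}m\right)^2.$$

The weights $p'_s$ form a hypergeometric distribution. Hoeffding's inequality [17] gives $\Pr(|y|\ge u)\le2e^{-u^2/2m}$, and so $\mathbb E\,y^{2r}\le C_rm^r$. Also $\sigma_s'^2\ge m/2$. By the Cauchy-Schwarz inequality,

$$\begin{aligned}\|A_s^{\omega_b}-A_s^0\|&\le\sum_k\alpha_s'(k)(e^\delta-1)\\&\le\frac{C}{\sqrt m\,(s+b)^2}\Big[\mathbb E\,y^6(1+y^2/m)^5\Big]^{1/2}\Big[\sum_{y\in\mathbb Z}\frac1{1+y^2/m}\Big]^{1/2}\\&\le\frac{Cm^{5/4}}{(s+b)^2}\le\frac C{(s+b)^{3/4}}.\end{aligned}$$

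Summing the squares over $s$ gives $\|\mathbf A^{\omega_b}-\mathbf A^0\|^2\le Cb^{-1/2}$, with $C$ independent of $b$.

Fix $b$ so that $\|\mathbf A^{\omega_b}-\mathbf A^0\|\le1/10$. The two kernels have the same dimension. Weyl's inequality therefore shows that the nonzero singular values of $\mathbf A^{\omega_b}$ are at least $1/10$.

*Undoing the smoothing.* The function $\omega-\omega_b$ is bounded and vanishes for $t\ge b$. Thus $S=S_{\omega-\omega_b}$ acts on at most $b$ fermionic orbitals, and $\|S^{\pm1}\|\le C$. By Eq. (S4),

$$\|\mathbf A^\omega\chi\|\ge c\,\|\mathbf A^{\omega_b}S\chi\|\ge c\,\mathrm{dist}(S\chi,\ker\mathbf A^{\omega_b})\ge c\,\mathrm{dist}(\chi,\ker\mathbf A^\omega).$$

This proves Eq. (S3).

### C. Proof of Lemma 1 and its consequences

Return to the original orbital labels. Let $\chi$ be the projection of $\phi$ onto $\mathcal F^{(j)}$, and put $\xi^2=\sum_{k<j}\|c_k\phi\|^2$. Then $\|\phi-\chi\|\le\xi$.

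Projecting the equation $A_s\phi=0$ onto $\mathcal F^{(j)}$ gives

$$\|A_s\chi\|\le\sum_{k<j}\alpha_s(k)\|c_k\phi\|.$$

The $2Q-1$ pair states form a rotational multiplet. Their total occupation of any one orbital is therefore $2(2Q-1)/(Q+1)<4$. Hence $\sum_s\sum_{k<j}\alpha_s(k)^2\le12$, and $\sum_s\|A_s\chi\|^2\le12\xi^2$. Equation (S3) now gives $\mathrm{dist}(\phi,Z^{(j)})\le C\xi$. ∎

We use three consequences.

**(i)** For $j=1,2,3$, the operator $B_j=P_n(\hat n_0+\dots+\hat n_{j-1})P_n$ on $Z_n$ has kernel $Z_n^{(j)}$. Its nonzero eigenvalues are at least $c$.

**(ii)** Let $E_j=\Pi_j-\Pi_{j+1}$, with $j\le\min(2,h)$. The restriction $a_j$ of $c_j$ to the range of $E_j$ is a bijection onto $Z_{n-1}^{(j+3)}$, and $\|a_j^{-1}\|\le C$. This follows from Eq. (S2) and Lemma 1 for $j+1$.

**(iii)** For $n<N$, define the pump-rate operator $R_x=P_nc_0(x)P_{n+1}c_0^\dagger(x)P_n$. At the pole it satisfies $R_x\ge c\,\Pi_3$. Indeed, it equals $a_0a_0^\dagger$, where $a_0$ is the map of (ii) for $n+1$ particles.

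## III. The commutator identity

Fix $1\le n<N$, so that $h\ge3$. Define the one-body operators

$$K=\sum_kk\,\hat n_k,\qquad L^+=\sum_i(Qz_i-z_i^2\partial_i),\qquad L_j^-=\sum_i\left(\partial_i-\frac j{z_i}\right).$$

The operators $L^+$ and $L^-=L_0^-$ generate rotations. On one particle,

$$L^+z^k=(Q-k)z^{k+1},\qquad L_j^-z^k=(k-j)z^{k-1}.$$

Both preserve the span of $z^j,\dots,z^Q$, and their commutator on $z^k$ is $2k-Q-j$.

Both also preserve $Z_n^{(j)}$. For $L^+$, this follows from the rotational invariance of $H$. For $L_j^-$, translation invariance of $J_n$ shows that it acts in Sec. II A as $F\mapsto\sum_i\partial_iF$. Therefore

$$[L^+,L_j^-]=2K-(Q+j)n\quad\text{on }Z_n^{(j)}.\tag{S5}$$

Put $U_j=L^+\Pi_j$ and $Y_j=L_j^-\Pi_j$. Since $K$ commutes with $\Pi_j$,

$$[U_j,Y_j]=\left[2K-(Q+j)n\right]\Pi_j.\tag{S6}$$

A second relation comes from removing a particle. The commutator $[c_j,L^+]$ is proportional to $c_{j-1}$, and is zero for $j=0$. It therefore vanishes on $Z_n^{(j)}$. Together with $c_j\Pi_{j+1}=0$, this gives

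$$E_jL^+E_j=a_j^{-1}L^+a_j,\qquad a_j^{-1}Ka_j=(K-j)E_j.$$

Define $U_j'=E_jL^+E_j$ and $Y_j'=a_j^{-1}L_{j+3}^-a_j$, extended by zero outside the range of $E_j$. Applying Eq. (S5) on $Z_{n-1}^{(j+3)}$, and using $h=Q-3(n-1)$, we find

$$\begin{aligned}[U_j',Y_j']&=\left[2K-2j-(Q+j+3)(n-1)\right]E_j\\&=\left[2K-(Q+j)n+h-j\right]E_j.\end{aligned}\tag{S7}$$

From Eq. (S6) for $j$, subtract Eq. (S6) for $j+1$ and Eq. (S7). The terms containing $K$ cancel, leaving $n\Pi_{j+1}-(h-j)E_j$. This is Eq. (10).

It remains to bound the norms. The eigenvalues of $K$ on $Z_n$ span an interval of length $nh$, so the total spin is at most $nh/2$. Thus $\|L^\pm\|\le CNh$ on $Z_n$, and likewise on $Z_{n-1}$.

On states with orbital $0$ empty,

$$\sum_iz_i^{-1}=\sum_{k\ge1}\sqrt{\frac{Q-k+1}k}\;c_{k-1}^\dagger c_k.$$

Its norm is at most $\sum_{k=1}^Q\sqrt{Q/k}\le2Q$. With (ii), we conclude that

$$\|L^+P_n\|,\ \|Y_j\|,\ \|Y_{j+1}\|,\ \|Y_j'\|\le CNh\qquad(j=0,1,2).\tag{S8}$$

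## IV. Lindbladian gap and convergence time

### A. Commutators controlled by dephasing

Let $X$ be a Hermitian operator on $Z_n$ with $\|X\|_2=1$, and define

$$\mathcal E=(Q+1)\int dx\,\|[T_x,X]\|_2^2.$$

**Lemma 2.** *For $j=1,2,3$,*

$$\|[X,L^+]\|_2\le CN^{3/2}\sqrt{\mathcal E},\qquad\|[X,\Pi_j]\|_2\le CN^{1/2}\sqrt{\mathcal E}+N^{-4}.$$

*Proof.* Let $|x\rangle$ be the orbital annihilated by $c_0(x)$. For a one-particle operator $o$, let $\hat o$ be its second quantization compressed to $Z_n$. If $o=\int dx\,u(x)|x\rangle\langle x|$, then $\hat o=\int dx\,u(x)T_x$. The Cauchy-Schwarz inequality gives

$$\|[X,\hat o]\|_2\le\|u\|_{L^2(dx)}\sqrt{\mathcal E/(Q+1)}.\tag{S9}$$

Up to sign, the Cartesian spin components have this form with $u=(Q/2+1)(Q+1)x^a$, where $x^a$ is a component of the unit vector $x$. This proves the first bound.

For the second bound, decompose $|0\rangle\langle0|=\sum_{\ell=0}^Qo_\ell$ into spherical tensors. With $\mathsf P_\ell$ the Legendre polynomials,

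$$o_\ell=(2\ell+1)\int dx\,\mathsf P_\ell(\cos\theta)\,|x\rangle\langle x|.$$

Their norms are

$$\|o_\ell\|_2^2=\langle0|o_\ell|0\rangle=\frac{(2\ell+1)\,Q!^2}{(Q-\ell)!\,(Q+\ell+1)!}\le\prod_{i=1}^\ell\frac{Q-i+1}{Q+i}\le e^{-\ell^2/2Q}.$$

The map $[L^+,[L^-,\cdot\,]]$ multiplies $o_\ell$ by $\ell(\ell+1)$. On $e_k=|k\rangle\langle k|$ it gives

$$k(Q-k+1)(e_k-e_{k-1})-(k+1)(Q-k)(e_{k+1}-e_k).$$

Solving for $e_1$ and $e_2$, we obtain $e_k=\sum_\ell r_k(\ell)o_\ell$ with $|r_k(\ell)|\le C(1+\ell^2/Q)^2$ for $k\le2$.

Split this sum at $\ell=Q^{3/5}$. The lower part has a symbol $u$ with

$$\|u\|_{L^2}^2=\sum_{\ell\le Q^{3/5}}(2\ell+1)r_k(\ell)^2\le CQ^2.$$

The upper part has norm at most $CQ^3e^{-Q^{1/5}/4}$, and second quantization multiplies this by at most $N$. Equation (S9) therefore gives

$$\|[X,B_j]\|_2\le CN^{1/2}\sqrt{\mathcal E}+CN^4e^{-N^{1/5}/4}.$$

In an eigenbasis of $B_j$, consequence (i) shows entry by entry that $\|[X,\Pi_j]\|_2\le C\|[X,B_j]\|_2$. The second bound follows for large $N$. ∎

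### B. Decay in a sector of fixed particle number

**Lemma 3.** *For $n<N$, every Hermitian $X$ on $Z_n$ with $\|X\|_2=1$, and every point $x$,*

$$\frac\kappa2\,\mathcal E+\gamma\,\mathrm{Tr}(XR_xX)\ge4\lambda,$$

*where $\lambda$ is given by Eq. (7) with a sufficiently small constant.*

*Proof.* For $n=0$ we have $R_x=1$, so assume $n\ge1$. By rotational invariance we may take $x$ to be the pole.

Let $\varepsilon$ be a small constant, fixed below. If $\mathcal E>\varepsilon^2N^{-7}$, the claim holds. Otherwise, Lemma 2 and Eq. (S8) show that each operator $U$ in Eq. (10) satisfies, for large $N$,

$$\|[X,U]\|_2\le C\varepsilon\left(N^{-2}+Nh\cdot N^{-3}\right)\le C\varepsilon hN^{-2}.$$

Put $\tau_j=\mathrm{Tr}(X^2\Pi_j)=\|\Pi_jX\|_2^2$. Each operator $Y$ in Eq. (10) satisfies $Y=\Pi_jY\Pi_j$. Writing $[X^2,U]=X[X,U]+[X,U]X$, we get

$$\left|\mathrm{Tr}(X^2[U,Y])\right|=\left|\mathrm{Tr}([X^2,U]\,Y)\right|\le2\,\|[X,U]\|_2\,\|Y\|\sqrt{\tau_j}.$$

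Equation (10) then gives

$$(n+h-j)\,\tau_{j+1}\ge(h-j)\,\tau_j-C\varepsilon\,\frac{h^2}N\sqrt{\tau_j}.\tag{S10}$$

We show by induction that $\tau_j\ge(h/18N)^j$, starting from $\tau_0=1$. For $j\le2$, the induction hypothesis implies $\sqrt{\tau_j}\ge h/18N$, since $h\le3N$. The last term of Eq. (S10) is then at most $18C\varepsilon h\tau_j$.

Fix $\varepsilon$ so that $18C\varepsilon\le1/6$. Since $h-j\ge h/3$ and $n+h-j\le3N$, we obtain $\tau_{j+1}\ge(h/18N)\tau_j$, which completes the induction.

Thus $\tau_3\ge(6N)^{-3}$. By (iii), $\mathrm{Tr}(XR_xX)\ge cN^{-3}$. ∎

Now let $\rho_n=P_n\rho P_n$, $p_n=\mathrm{Tr}\rho_n$ and $R=\int\mu(dx)R_x$. Equation (5) and $A(x)P=0$ give

$$\dot\rho_n=\mathcal G_n(\rho_n)+I_n,\tag{S11}$$

$$\mathcal G_n(X)=-\frac{\kappa(Q+1)}2\int dx\,[T_x,[T_x,X]]-\frac\gamma2\{R,X\}.$$

The inflow $I_n$ is positive. It comes from pumping $Z_{n-1}$ and from pair loss, so

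$$\mathrm{Tr}\,I_n\le\gamma p_{n-1}+\mathrm{Tr}(H\rho),\qquad p_{-1}=0.$$

Averaging Lemma 3 over $\mu$ gives $-\mathrm{Tr}[X\mathcal G_n(X)]\ge4\lambda\|X\|_2^2$ for Hermitian $X$. Hence $e^{t\mathcal G_n}$ contracts their Hilbert-Schmidt norm by $e^{-4\lambda t}$. Put $D=2^{Q+1}\ge\dim Z_n$. For $X\ge0$,

$$\mathrm{Tr}\,e^{t\mathcal G_n}(X)\le D\,e^{-4\lambda t}\,\mathrm{Tr}X.\tag{S12}$$

### C. Decay of the states with nonzero energy

Let $\hat N$ be the number operator and $W=\hat N(1-P)$. We evaluate the adjoint generator on $W$, one channel at a time.

- Pair loss contributes at most $-2H$, because $A^\dagger WA\le A^\dagger\hat NA=A^\dagger A(\hat N-2)$ and $HW=H\hat N$.
- Dephasing contributes zero, because $\tilde n(x)$ commutes with $\hat N$ and $P$.
- The pump contributes at most $\gamma(1-P)$, because $\tilde c_0^\dagger(x)$ commutes with $P$, adds one particle, and has norm at most one.

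Using Eq. (3) and $\gamma\le1/25$, we get

$$\mathcal L^\dagger(W)\le-\frac{1-P}{25}\le-\lambda_{\rm ex}W,\qquad\lambda_{\rm ex}=\frac1{25(Q+1)}.$$

Since $1-P\le W\le Q+1$, the population $p_{\rm ex}=\mathrm{Tr}[(1-P)\rho]$ satisfies

$$p_{\rm ex}(t)\le(Q+1)e^{-\lambda_{\rm ex}t}.\tag{S13}$$

For large $N$ we have $\lambda_{\rm ex}\ge4\lambda$. Equation (1) gives $\|H\|\le2Q-1$, and therefore

$$\int_0^\infty dt\,e^{2\lambda t}\,\mathrm{Tr}[H\rho(t)]\le CN^3.\tag{S14}$$

### D. Proof of the theorem

Put $\beta_n=\sup_{t\ge0}e^{2\lambda t}p_n(t)$ for $0\le n<N$, and $\beta_{-1}=0$. Integrating Eq. (S11) and using Eqs. (S12) and (S14), we find

$$\beta_n\le D\left(1+CN^3+\frac\gamma{2\lambda}\,\beta_{n-1}\right).$$

Because $\gamma\le\kappa$, we have $\gamma/\lambda\le CN^7$. Iterating at most $N$ times gives $\beta_n\le e^{CN^2}$. The infidelity equals $p_{\rm ex}+\sum_{n<N}p_n$, so Eq. (8) follows.

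The trace-norm distance from $\rho(t)$ to $|\Psi\rangle\langle\Psi|$ is at most twice the square root of the infidelity. It therefore decays at least as fast as $e^{-\lambda t}$. Density operators span the whole operator space. Hence zero is a simple eigenvalue of $\mathcal L$, and $\Delta\ge\lambda$.

For the upper bound, note that the operators on $Z_{N-1}$, together with $|\Psi\rangle\langle\Psi|$, span an invariant subspace of $\mathcal L$. Every eigenvalue of $\mathcal G_{N-1}$ is therefore an eigenvalue of $\mathcal L$.

The map $\mathcal G_{N-1}$ is self-adjoint in the Hilbert-Schmidt product and is strictly negative. Take the trial operator $P_{N-1}$, which commutes with every $T_x$. Rotational invariance gives $\mathrm{Tr}R=\langle\Psi|\hat n_0|\Psi\rangle=N/(Q+1)\le1/2$. The variational principle then yields

$$\Delta\le\frac{\gamma\,\mathrm{Tr}R}{\binom{N+2}3}\le\frac{3\gamma}{N^3}.$$

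This completes the proof. ∎
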